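\documentclass[letterpaper,twocolumn]{jpsj3}
\usepackage{txfonts}
\usepackage{amsmath}

\title{Number of ancillas required for road capacities in optimization of traffic congestion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
The half-hot penalty is a quadratic function with a dead zone that admits one car on each road segment without any ancillary qubit.
A dead zone reaching a capacity $K$ is available with $\lfloor\log_2K\rfloor$ ancillas per segment, but the known lower bound does not grow with the number of segments.
In this study, we prove that sharing ancillas among segments brings essentially no saving in the worst case, whatever real couplings are used.
For sufficiently many cars, the minimum number of ancilla states is exactly $\prod_e(\lfloor K_e/2\rfloor+1)$.
With only $2K$ candidate cars per segment, $\log_2K-1-o(1)$ ancillas per segment are necessary for large $K$, uniformly in the size of the network.
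The bounds extend to approximate penalties and to vehicles of different sizes.
In contrast, we construct a penalty of fixed higher degree with $O(\sqrt{\log K})$ ancillas per segment in large networks.
}

\begin{document}
\maketitle

Quantum annealing \cite{kadowaki} is implemented on devices that accept a quadratic unconstrained binary optimization (QUBO) problem.
Its applications to transport include the routing of cars \cite{neukart,rusnakova}, automated guided vehicles \cite{haba}, and trains \cite{domino}.
Such problems often contain inequality constraints, and the standard slack variable for a capacity $K$ occupies $\lfloor\log K\rfloor+1$ ancillary qubits \cite{lucas}.
(All logarithms below are to base two.)
This cost has been attacked by iterative methods \cite{yonaga}, coarse slack variables \cite{verma}, approximate penalties \cite{montanez}, problem-specific reductions \cite{desantis,heuvel}, and higher-order terms \cite{mochida}.
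Ohzeki \cite{ohzeki} pointed out that the half-hot penalty $(C_e-1/2)^2$ of Ref.~\citen{haba}, where $C_e$ counts the cars on road segment $e$, has a dead zone at $C_e=0,1$.
It therefore describes congestion on roads of capacity one without any ancilla.

For one constraint of larger capacity, the exact cost follows from the work of Boros, Crama, and Rodr\'iguez-Heck \cite{boros}.
If we multiply an exact quadratic penalty over all values of its $m$ ancillas, we obtain a nonzero polynomial of degree at most $2^{m+1}$ that vanishes whenever at most $K$ variables equal one.
Its degree must exceed $K$, and hence $m\ge\lfloor\log K\rfloor$.
This argument gives the same bound for a whole network as for one segment, and it can never exceed the logarithm of the number of variables.
Larger bounds are known for generic functions by dimension counting \cite{anthony}, but they do not apply to a given system of constraints.
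To our knowledge, it has not been excluded that many segments share a few ancillas.

This study determines the cost for a whole network.
Following Refs.~\citen{neukart} and \citen{ohzeki}, let $x_{\mu i}\in\{0,1\}$ select route $\mu\in M_i$ for car $i$, and let the nonnegative integer $C_{e\mu i}$ be the load that this choice puts on segment $e$.
The constraints are
\begin{equation}
 C_e\equiv\sum_{i=1}^N\sum_{\mu\in M_i}C_{e\mu i}x_{\mu i}\le K_e,\quad e\in E,\label{cap}
\end{equation}
where $E$ is the set of segments with limited capacity and $K_e\ge1$ is an integer.
By a penalty we mean any real polynomial $Q({\bf x},{\bf y})$ of degree at most two, with ancillas ${\bf y}\in\{0,1\}^m$, such that
\begin{equation}
 \min_{\bf y}Q({\bf x},{\bf y})\in
 \begin{cases}
 [0,1/4)&\text{if ${\bf x}$ satisfies (\ref{cap})},\\
 [1,\infty)&\text{otherwise}.
 \end{cases}\label{def}
\end{equation}
We require this only when each car selects exactly one route.
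An exact penalty, whose minimum is zero for feasible ${\bf x}$ and positive otherwise, satisfies Eq.~(\ref{def}) after rescaling.
Neither the connectivity nor the precision of the couplings is restricted.
For every feasible ${\bf x}$ we fix one minimizer ${\bf y}$ and call it the label of ${\bf x}$.
The number $L$ of distinct labels is the number of ancilla states in use, and $m\ge\log L$.

Let us first widen the dead zone.
Put $k_e=\lfloor\log K_e\rfloor$ and
\begin{equation}
 s_e=\sum_{j=1}^{k_e-1}2^jy_{ej}+(K_e+1-2^{k_e})y_{ek_e},
\end{equation}
with $s_e=0$ if $K_e=1$.
We shift the half-hot penalty by $s_e$:
\begin{equation}
 Q_0=\frac12\sum_{e\in E}\left[\left(C_e-s_e-\frac12\right)^2-\frac14\right].\label{upper}
\end{equation}
Each term is nonnegative and vanishes exactly when $C_e\in\{s_e,s_e+1\}$.
These pairs cover the integers in $[0,2^{k_e}-1]\cup[K_e+1-2^{k_e},K_e]$, which are all the integers from $0$ to $K_e$.
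For $C_e>K_e$, the minimum is $(C_e-K_e)(C_e-K_e+1)/2$, attained at $s_e=K_e-1$.
Equation~(\ref{upper}) is a direct adaptation of the formula for a positive monomial in Ref.~\citen{boros}, and we do not claim it as new.
Define
\begin{equation}
 r_e=\left\lfloor\frac{K_e}{2}\right\rfloor+1,\quad
 \Lambda=\sum_e\log r_e,\quad
 \Gamma=\sum_e\frac{(\log r_e)^2}{K_e}.
\end{equation}
Only $r_e$ of the pairs are needed for the covering, and $k_e=\lceil\log r_e\rceil$.
Thus, on every network, $Q_0$ achieves
\begin{equation}
 \log L=\Lambda,\qquad m=\sum_e\lceil\log r_e\rceil.\label{achieved}
\end{equation}

Our main result is a matching lower bound.
It suffices to give each car two routes, the second of which avoids $E$.
The substitution $x_{1i}=x_i$, $x_{2i}=1-x_i$ keeps $Q$ quadratic, and the load vector ${\bf C}({\bf x})$ is linear in ${\bf x}\in\{0,1\}^N$.
We call the network parallel if every first route puts a unit load on exactly one segment of $E$.
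Let $n_e$ be the number of cars that may use $e$.
{\it Every penalty for a parallel network obeys the following bounds, where each condition on $n_e$ is imposed for all $e$.}
\begin{itemize}
\item[(A)] If $n_e\ge\lfloor3K_e/2\rfloor$, then $\log L\ge\Lambda/2$.
\item[(B)] If $0<\theta<1/2$ and $n_e\ge K_e\lceil(K_{\max}/\theta)^{1/\theta}\rceil$, where $K_{\max}=\max_eK_e$, then $\log L\ge(1-2\theta)\Lambda$.
\item[(C)] If $n_e$ exceeds a threshold depending only on $|E|$ and the capacities, then $\log L\ge\Lambda$. If $Q$ is a quadratic polynomial in the loads and the ancillas, $n_e>K_e$ is enough.
\item[(D)] If $n_e\ge2K_e$, then $\log L\ge\Lambda-1800\sqrt{\Lambda\Gamma}$.
\end{itemize}

Under the conditions of (C), the minimum number of ancilla states is thus exactly $\prod_er_e$.
The minimum number of qubits is exactly $\sum_e\lfloor\log K_e\rfloor$ whenever all $r_e$ are powers of two, that is, for $K_e=1,2,3,6,7,14,15,\dots$.
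For example, segments of capacity seven need exactly $2|E|$ ancillas, whereas the degree argument demands only two.
In (A), (B), and (D), the required number of cars per segment is independent of $|E|$.
For a common large capacity $K$, statement (D) reads
\begin{equation}
 \frac{m}{|E|}\ge\log K-1-O\left(\frac{(\log K)^{3/2}}{\sqrt K}\right).
\end{equation}
Its constant is not optimized, and (A) is stronger for small $K$.

We begin the proof with an identity valid for any network.
It is the one that prevents a two-body Hamiltonian from realizing an exclusive OR without an ancilla \cite{biamonte}.
Call ${\bf z}$ saturated if ${\bf C}({\bf z})={\bf K}$, and let $\oplus$ denote addition modulo two.
Suppose that saturated ${\bf z},{\bf z}'$ have a common label ${\bf y}$, that feasible ${\bf x},{\bf x}'$ have a common label ${\bf y}'$, and that ${\bf x}\oplus{\bf x}'={\bf z}\oplus{\bf z}'$.
We show that ${\bf C}({\bf x})={\bf C}({\bf x}')$.

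Write ${\bf z}'-{\bf z}={\bf p}+{\bf q}$, where ${\bf p}$ is supported on the cars with $x_i=z_i$ and ${\bf q}$ on the others.
Then ${\bf x}'-{\bf x}={\bf p}-{\bf q}$.
The mixed second difference of $Q$ in the directions ${\bf p}$ and ${\bf q}$ is bilinear in them, and it depends on neither the base point nor the ancillas.
It changes sign under ${\bf q}\to-{\bf q}$, so that
\begin{align}
 &Q({\bf z}+{\bf p},{\bf y})+Q({\bf z}+{\bf q},{\bf y})\nonumber\\
 &\quad+Q({\bf x}+{\bf p},{\bf y}')+Q({\bf x}-{\bf q},{\bf y}')\nonumber\\
 &=Q({\bf z},{\bf y})+Q({\bf z}',{\bf y})+Q({\bf x},{\bf y}')+Q({\bf x}',{\bf y}').\label{identity}
\end{align}
All arguments are binary, so all terms are nonnegative.
The right-hand side is less than one by Eq.~(\ref{def}).
Hence ${\bf z}+{\bf p}$ and ${\bf z}+{\bf q}$ are feasible, which means ${\bf C}({\bf p})\le0$ and ${\bf C}({\bf q})\le0$ componentwise.
Their sum is ${\bf C}({\bf z}')-{\bf C}({\bf z})=0$.
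Both therefore vanish, and so does ${\bf C}({\bf x}')-{\bf C}({\bf x})$.

For a set $Z$ of saturated configurations and any ${\bf t}\in\{0,1\}^N$, let $\nu(Z,{\bf t})$ be the number of distinct load vectors of the feasible configurations ${\bf t}\oplus{\bf z}$ with ${\bf z}\in Z$.
If the members of $Z$ share a label, we have just seen that different load vectors in this count require different labels.
Consequently,
\begin{equation}
 \nu(Z,{\bf t})\le L\quad\text{if $Z$ has a common label}.\label{key}
\end{equation}
The remaining task is to find ${\bf t}$ that makes the left-hand side large.

We derive (A)--(C) from a more general bound, which allows overlapping routes and vehicles of different sizes.
Suppose that there are $T$ disjoint groups of $b\ge2$ cars, and that the first route of every car in group $j$ has the same load vector ${\bf a}_j$.
Suppose also that a set $G_0$ of other cars has total load ${\bf a}_0$, with
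\begin{equation}
 {\bf a}_0+\sum_{j=1}^T{\bf a}_j={\bf K},\qquad 2\sum_{j=1}^T{\bf a}_j\le{\bf K}.\label{groups}
\end{equation}
Let $R$ be the number of distinct subset sums of ${\bf a}_1,\dots,{\bf a}_T$.
{\it Then every penalty satisfies, for all $0<\theta<1$,}
\begin{align}
 \log L&\ge\tfrac12\log R,\label{half}\\
 \log L&\ge(1-\theta)\log R-T\log(1+b^{-\theta}).\label{general}
\end{align}

To prove this, identify $\omega\in\{1,\dots,b\}^T$ with the saturated configuration in which exactly the cars in $G_0$ and the $\omega_j$th car of each group $j$ take their first routes.
The sum modulo two of the configurations $\sigma$ and $\omega$ has the load $2{\bf V}$, where
\begin{equation}
 {\bf V}=\sum_{j:\,\omega_j\ne\sigma_j}{\bf a}_j,
\end{equation}
and is feasible by Eq.~(\ref{groups}).
For fixed $\sigma$, Eq.~(\ref{key}) shows that ${\bf V}$ takes at most $L$ values as $\omega$ ranges over the configurations with one label.
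It takes $R$ values in total.
Thus $R\le L^2$, which is Eq.~(\ref{half}).

For Eq.~(\ref{general}), let $Z\subseteq\{1,\dots,b\}^T$ be a largest set with a common label, so that $|Z|\ge b^T/L$.
Choose $\sigma$ uniformly from $Z$.
Independently, choose $U$ uniformly from $R$ subsets of $\{1,\dots,T\}$ with distinct sums $\sum_{j\in U}{\bf a}_j$.
Finally, choose $\omega$ uniformly from the members of $Z$ that agree with $\sigma$ outside $U$, and put $W=\{j\in U:\omega_j=\sigma_j\}$.
We write $H$ for the Shannon entropy and $\langle\cdot\rangle$ for the average.
Because $\sum_{j\in U}{\bf a}_j={\bf V}+\sum_{j\in W}{\bf a}_j$, the pair $({\bf V},W)$ determines $U$.
Therefore
\begin{align}
 \log R=H(U|\sigma)&\le H({\bf V}|\sigma)+H(W)\nonumber\\
 &\le\log L+H(W)\equiv X.\label{e1}
\end{align}

For fixed $U$, the conditional entropy of $\omega$ given $\sigma$ equals $\log|Z|$ minus the entropy of the components of $\sigma$ outside $U$.
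It is thus at least $|U|\log b-\log L$.
On the other hand, $\omega$ has at most $b^{|U|-|W|}$ possible values once $\sigma$, $U$, and $W$ are known.
These two facts give
\begin{align}
 \langle|U|\rangle\log b-\log L&\le H(\omega|\sigma,U)\nonumber\\
 &\le H(W)+\langle|U|-|W|\rangle\log b,
\end{align}
and hence $\langle|W|\rangle\log b\le X$.
The Gibbs inequality with the trial distribution $b^{-\theta|W|}/(1+b^{-\theta})^T$ now yields
\begin{align}
 H(W)&\le\theta\langle|W|\rangle\log b+T\log(1+b^{-\theta})\nonumber\\
 &\le\theta X+T\log(1+b^{-\theta}).
\end{align}
Adding $\log L$, we obtain $(1-\theta)X\le\log L+T\log(1+b^{-\theta})$.
Together with Eq.~(\ref{e1}), this proves Eq.~(\ref{general}).

In a parallel network, we form $\lfloor K_e/2\rfloor$ groups on segment $e$ and put $\lceil K_e/2\rceil$ further cars of that segment in $G_0$.
This uses $K_e+(b-1)\lfloor K_e/2\rfloor\le bK_e$ cars, satisfies Eq.~(\ref{groups}), and gives $\log R=\Lambda$.
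Statement (A) is Eq.~(\ref{half}) with $b=2$.
For (B), take $b=\lceil(K_{\max}/\theta)^{1/\theta}\rceil$ in Eq.~(\ref{general}) and use $T\le K_{\max}\Lambda/2$ and $\log(1+b^{-\theta})\le2\theta/K_{\max}$.
For the first part of (C), take $\theta=(\log b)^{-1/2}$.
The right-hand side of Eq.~(\ref{general}) tends to $\log R$ as $b\to\infty$.
Since $L$ and $R$ are integers, $L\ge R$ for all sufficiently large $b$.

The second part of (C) follows from a midpoint argument like that for Delaunay polytopes \cite{deza}.
There are $\prod_er_e$ feasible load vectors whose components are all even.
Suppose that two of them, ${\bf C}$ and ${\bf C}+2{\bf v}$ with ${\bf v}\ne0$, occur with the same label.
At their midpoint, the second difference of $Q$ with step ${\bf v}$ is less than $1/4+1/4=1/2$.
Now consider the feasible load ${\bf C}^*$ with $C^*_e=K_e+1-|v_e|$ if $v_e\ne0$ and $C^*_e=0$ otherwise.
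Both ${\bf C}^*\pm{\bf v}$ have components in $[0,K_e+1]$, so they are attainable, and at least one is infeasible.
With the label of ${\bf C}^*$, the same second difference exceeds $1-2\times1/4=1/2$.
This is a contradiction, because the second difference of a quadratic polynomial is constant.

Before proving (D), we note a consequence for a single weighted inequality.
Take one segment of capacity $K=2^{T+1}-1$, with $b$ vehicles of each size $1,2,\dots,2^{T-1}$ and one vehicle of size $2^T$ forming $G_0$.
Here $R=2^T$, and Eq.~(\ref{upper}) uses $T$ ancillas.
For $b=2$, Eq.~(\ref{half}) gives $m\ge(N-1)/4$, which is linear rather than logarithmic in the number of variables.
For any $\delta>0$, Eq.~(\ref{general}) gives $m\ge(1-\delta)T$ with $b$ depending only on $\delta$.
The slack variable of a knapsack constraint is therefore asymptotically optimal even when there are only $O(\log K)$ items.

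For (D), we average Eq.~(\ref{key}) over ${\bf t}$.
We use the forbidden-intersection theorem of Frankl and R\"odl \cite{frankl} in the quantitative form of Dodos and Karamanlis \cite{dodos}.
Their Theorem 1.1, with $n=2K$ and $p=p'=1/2$, implies the following.
Let $\ell$ be an integer with $K/2\le\ell\le K$, and let ${\cal F},{\cal G}$ be families of subsets of a $2K$-element set such that $|F\cap G|\ne\ell$ for all $F\in{\cal F}$ and $G\in{\cal G}$.
Then
\begin{equation}
 \frac{|{\cal F}|}{4^K}\,\frac{|{\cal G}|}{4^K}\le2\exp\left[-\frac{(K-\ell)^2}{58^2K}\right].\label{fr}
\end{equation}

By fixing some $x_i$ to zero, we may remove the segments with $K_e=1$, which contribute to neither $\Lambda$ nor $\Gamma$, and assume $n_e=2K_e$ on the others.
If no segment remains, there is nothing to prove.
The saturated configurations form a product $S=\prod_eS_e$, where $S_e$ consists of the strings of length $2K_e$ with $K_e$ ones.
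For $Z\subseteq S$, let $\rho(Z)=|Z|/|S|$, and let $\bar\nu(Z)$ be the average of $\nu(Z,{\bf t})$ over uniformly random ${\bf t}$.
We claim that, for every $Z\subseteq S$ and $0<\epsilon\le1$,
\begin{align}
 \bar\nu(Z)&\ge\rho(Z)^\epsilon\prod_e\kappa_e,\label{tensor}\\
 \log\kappa_e&=(1-4\epsilon)\log r_e-\frac{400^2(\log r_e)^2}{\epsilon K_e}.\nonumber
\end{align}

Consider first one segment and a nonempty $Z$.
We drop the index $e$, identify strings with sets, and put $h=\log[(4K+2)/\rho(Z)]$.
The load of ${\bf t}\oplus{\bf z}$ is $|{\bf t}|+K-2\ell$, where $\ell=|{\bf t}\cap{\bf z}|$.
There are $r$ integers $\ell$ in $[K/2,K]$.
Each of them contributes a different load to $\nu(Z,{\bf t})$ unless $2\ell<|{\bf t}|$ or no ${\bf z}\in Z$ attains it.

The first failure affects at most $\max(|{\bf t}|-K,0)$ values of $\ell$, and this number has mean at most $\sqrt{K/2}$.
For the second failure, apply Eq.~(\ref{fr}) to $Z$ and the family of those ${\bf t}$ for which $\ell$ is not attained.
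Since $|S|\ge4^K/(2K+1)$, the probability of this failure is at most $2^h\exp[-(K-\ell)^2/(58^2K)]$.
This is at most $2^{-h}<1/r$ except for at most $58\sqrt{2Kh}+1$ values of $\ell$.
The mean number of failures is therefore at most
\begin{equation}
 \sqrt{K/2}+58\sqrt{2Kh}+2\le100\sqrt{Kh}.
\end{equation}
As $r>K/2$, we obtain $\bar\nu(Z)\ge r(1-\xi)$ with $\xi=200\sqrt{h/K}$.
We also have $\bar\nu(Z)\ge1/2$, because ${\bf t}\oplus{\bf z}$ is feasible with probability at least $1/2$ for any fixed ${\bf z}$.
Using the former bound for $\xi\le1/2$ and the latter otherwise, together with $r\ge2$, we find
\begin{equation}
 \log\frac{r}{\bar\nu(Z)}\le4\xi\log r\le\epsilon h+\frac{400^2(\log r)^2}{\epsilon K}.
\end{equation}
The last step is the inequality between the arithmetic and geometric means.
Finally, $4K+2\le8r\le r^4$ implies $h\le4\log r-\log\rho(Z)$.
This proves Eq.~(\ref{tensor}) for one segment.

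We pass to many segments by induction, using Minkowski's inequality as is customary for product spaces.
For $v\in S_1$, let $Z_v=\{{\bf z}':(v,{\bf z}')\in Z\}$ and $\psi(v)=\rho(Z_v)^\epsilon$.
Put $B_\tau=\{v:\psi(v)>\tau\}$ and $\kappa'=\prod_{e\ne1}\kappa_e$.
Write ${\bf t}=({\bf t}_1,{\bf t}')$ and fix ${\bf t}_1$.
For each attainable value $c\le K_1$ of $|{\bf t}_1\oplus v|$, let $v_c$ maximize $\psi$ among the strings giving that value.
Load vectors with different first components are distinct, so $\nu(Z,{\bf t})\ge\sum_c\nu(Z_{v_c},{\bf t}')$.
The $v_c$ do not depend on ${\bf t}'$.
By the induction hypothesis, the average over ${\bf t}'$ is thus at least
\begin{equation}
 \kappa'\sum_c\psi(v_c)=\kappa'\int_0^\infty\nu(B_\tau,{\bf t}_1)\,d\tau.
\end{equation}
Averaging over ${\bf t}_1$ and applying the result for one segment, we obtain
\begin{equation}
 \bar\nu(Z)\ge\kappa_1\kappa'\int_0^\infty\rho(B_\tau)^\epsilon\,d\tau\ge\kappa_1\kappa'\|\psi\|_{1/\epsilon},
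\end{equation}
where the norm refers to the uniform distribution on $S_1$.
The second inequality is Minkowski's, since $\psi$ is the integral of the indicator functions of $B_\tau$, whose norms are $\rho(B_\tau)^\epsilon$.
Because $\|\psi\|_{1/\epsilon}=\rho(Z)^\epsilon$, Eq.~(\ref{tensor}) follows.

Now let $Z$ be a largest subset of $S$ with a common label, so that $\rho(Z)\ge1/L$.
Equations~(\ref{key}) and (\ref{tensor}) give $L^{1+\epsilon}\ge\prod_e\kappa_e$.
We may assume $\log L\le\Lambda$, and then
\begin{equation}
 \log L\ge\Lambda-5\epsilon\Lambda-400^2\Gamma/\epsilon.
\end{equation}
The choice $\epsilon=200\sqrt{\Gamma/\Lambda}$ yields (D).
If this value exceeds one, the right-hand side of (D) is negative and the statement is trivial.
This completes the proof of (A)--(D).

Which assumptions are responsible for these bounds?
The interval $[0,1/4)$ in Eq.~(\ref{def}) cannot be enlarged to $[0,1/4]$.
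Indeed, $(C_e-1)^2/4$ would then handle a segment of capacity two without an ancilla, contrary to (A).
The restriction on the degree is also essential, since ancillas can be shared at a fixed higher degree.

To see the latter, consider any network with a common capacity $K$.
Put $g=\lceil\sqrt{\log(K+1)}\,\rceil$, $D=2^{g(g+1)}$, and $d_e=K+1-C_e$.
For each segment, introduce $u_e=\sum_{j=0}^g2^{gj}y_{ej}$ and a binary-encoded integer $0\le v_e<4^g$.
Divide $E$ into $\lceil|E|/4^g\rceil$ batches of at most $4^g$ segments.
Each batch $E'$ receives one binary-encoded integer $0\le w<D^2$ and the term
\begin{equation}
 \left[\sum_{e\in E'}(D-u_ev_ed_e)^2-w\right]^2,\label{high}
\end{equation}
which has degree at most twelve.
If a segment of $E'$ is overloaded, then $d_e\le0$, the inner sum is at least $D^2$, and Eq.~(\ref{high}) is at least one.
Otherwise, $1\le d_e\le2^{g^2}$ for all $e\in E'$.
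We can then choose $u_e=2^{gj}$ with $2^g\le D/(u_ed_e)<4^g$ and set $v_e=\lfloor D/(u_ed_e)\rfloor$.
This gives $0\le D-u_ev_ed_e<2^{-g}D$, so the inner sum is less than $D^2$ and $w$ cancels it.
We thus have an exact penalty with
\begin{align}
 m&=(3g+1)|E|+2g(g+1)\lceil|E|/4^g\rceil\nonumber\\
 &=O\left(|E|\sqrt{\log K}+\log K\right).
\end{align}
At this degree, a single segment still needs at least $\log[(K+1)/12]$ ancillas by the degree argument.
The additivity found for QUBO is therefore not a consequence of the bound for one segment.

In summary, the half-hot penalty saves one qubit per segment at every capacity.
In the worst case, no quadratic penalty on the route variables saves more, except possibly the rounding in Eq.~(\ref{achieved}), which is less than one qubit per segment.
We have not decided whether this rounding can be avoided, or whether (C) holds for all penalties as soon as $n_e>K_e$.
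A substantial further reduction must come from outside the present setting, for example from higher-order interactions, a different encoding of the routes, a coarser approximation, or the structure of a particular instance.

\end{document}
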